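# De Sitter Solutions with a Weakly Warped Conifold at Exponentially Large Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known type IIB de Sitter solutions with a weakly warped deformed conifold are uplifted by an anti-D3-brane. We show that all of them need a flux tadpole at least of order $\mathcal V/\sqrt{\tau_s}$, and we construct a new branch that avoids this bound. It has no anti-brane. The conifold and one complex structure instanton generate a metastable F-term along an axion left flat by the bulk fluxes. Within the four-dimensional effective field theory, and for every value of its continuous parameters, we give integer fluxes that produce de Sitter minima at arbitrarily large volume, with a tadpole polynomial in $\log\mathcal V$. The string coupling, the warping, the curvature at the tip and $m_{3/2}/m_{KK}$ tend to zero together. An example with total flux tadpole 66 has $\mathcal V\approx3\times10^{16}$ and $m_{3/2}/m_{KK}\approx3\times10^{-6}$.

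## 1 Introduction

A positive cosmological constant is the simplest account of the accelerating Universe, but it is not known whether string theory has metastable de Sitter vacua. The best studied candidates are KKLT [1] and the Large Volume Scenario (LVS) [2], uplifted by an anti-D3-brane in a Klebanov-Strassler throat [3,4]. A strongly warped throat carries a large D3-charge [5,6], and in the LVS this charge competes with control over corrections [7,8]. Control problems have also been found for the T-brane uplift [9].

Bento, Chakraborty, Parameswaran and Zavala proposed using a weakly warped conifold instead [10]. Their example has $\mathcal V\approx500$ and $m_{3/2}/m_{KK}\approx1/2$, with $g_s$, $W_0=700$ and $A=4300$ chosen as inputs. They later corrected the anti-brane potential and reduced the conifold fluxes to $MK\lesssim32$, but a large bulk tadpole and several unsuppressed corrections remained [11]. To our knowledge this is the best weakly warped solution available.

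In this paper we first show that the large tadpole is unavoidable while the anti-brane is present. We then let the conifold modulus $z$ supply the uplift. An F-term of order $|z|$ contributes $|z|^2/\mathcal V^2$ to the potential, and this balances the LVS energy $1/\mathcal V^3$ when $|z|^{4/3}\sim\mathcal V^{-2/3}$. That is the weak warping scaling sought in [10].

> **Main result.** Fix any values of the parameters of the effective theory in Section 2.2, and any $\delta>0$. For every sufficiently large integer $n$ there are integer fluxes for which the full F-term potential has a local minimum with $V>0$. The Hessian is positive definite in all fields except the axion $\mathrm{Im}\,T_b$, on which $V$ does not depend. As $n\to\infty$,
> $$g_s^{-1}\asymp\log\mathcal V\asymp n,\qquad N_{\rm flux}\asymp n^{4+8\delta},\qquad R/l_s\asymp n^{\delta},\qquad h-1\asymp n^{-2\delta}.\tag{1.1}$$

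Here $R$ and $h$ are the radius of the $S^3$ and the warp factor at the tip, and $\asymp$ means that the ratio stays between positive constants. In particular, $m_{3/2}/m_{KK}$ and the bulk warping parameter $N_{\rm flux}/\mathcal V^{2/3}$ are exponentially small in $n$.

Uplifting by complex structure F-terms goes back to [12], and was applied to the LVS with continuous fluxes in [13]. Our mechanism is a version of the winding uplift of Hebecker and Leonhardt [14] (see also [15], and [16] for a related proposal with several throats). The idea of a flat axion with a squared two-cosine potential is theirs, as is the projection argument in Section 3.2. They assume that the landscape supplies fluxes with the required vevs, amplitudes and phases. We construct such fluxes, with the conifold providing one of the cosines, and prove that the coupled system has a minimum. We also draw on work on flat directions with $W\neq0$ [17], quadratic flux superpotentials [18] and perturbatively flat vacua [19].

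Like [10,11], we work in an effective theory. We do not construct a compact orientifold, as has been done for candidate KKLT vacua [20].

Section 2 sets up the theory and derives the bound on the anti-brane uplift. Section 3 treats the dilaton and the complex structure moduli. Section 4 adds the Kähler moduli, proves the main result and gives an example. We discuss control and open issues in Section 5. Appendix A contains the error estimates.

## 2 The Volume, Conifold and Bulk Moduli

### 2.1 The moduli and mass scales

We set $M_p=1$ and $l_s=2\pi\sqrt{\alpha'}$, and write $s=\mathrm{Im}\,\tau=1/g_s$. The Einstein-frame volume has the Swiss cheese form $\mathcal V=\tau_b^{3/2}-\kappa_s\tau_s^{3/2}$, with $\tau_i=\mathrm{Re}\,T_i$. The string-frame volume is $g_s^{3/2}\mathcal V$.

Define the invariant flux superpotential $\mu=(2s)^{-1/2}e^{\mathcal K_{cs}/2}|W_{\rm flux}|$. In the normalisation of [11],
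$$m_{3/2}=\frac{\mu}{\sqrt{4\pi}\,\mathcal V},\qquad m_{KK}=\frac{\sqrt\pi}{\mathcal V^{2/3}},\qquad \frac{m_{3/2}}{m_{KK}}=\frac{\mu}{2\pi\mathcal V^{1/3}}.\tag{2.1}$$
For imaginary self-dual flux, the tadpole is the sum of the squared norms of the $(0,3)$ and $(2,1)$ parts, and the first of these is $\mu^2$ [21]. Hence $N_{\rm flux}\geq\mu^2$.

The $S^3$ at the tip is calibrated by $\Omega$, and $z$ is its period. Its unwarped string-frame radius and the tip warp factor are
$$\left(\frac{2\pi^2R^3}{l_s^3}\right)^2=8g_s^{3/2}\,\mathcal V\,e^{\mathcal K_{cs}}|z|^2,\qquad h=1+\left(\frac{0.93\,g_sM\alpha'}{R^2}\right)^2.\tag{2.2}$$
The second relation rewrites $h=1+e^{-4A_0}/c$ of [10], using the Klebanov-Strassler value $0.93\,g_sM\alpha'$ of the squared radius at strong warping. Weak warping means $h\lesssim2$.

### 2.2 Kähler potential and superpotential

We keep the conifold and Kähler sectors of [10]. The constants $g_s$ and $W_0$ are replaced by the dynamics of $\tau$ and of two bulk moduli $U_1,U_2$ at large complex structure. The prepotential is
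$$\mathcal F=-\kappa\,(U_1+\gamma U_2)\,U_2^2+2i\xi+\frac{z^2}{4\pi i}\left(\log\frac z{\Lambda_0^3}-\frac32\right)+\mathcal F_{\rm inst}.\tag{2.3}$$
The cubic term is that of a K3-fibred mirror, with $\kappa,\gamma$ positive and rational. We take $\xi=-\chi\,\zeta(3)/(4(2\pi)^3)>0$ and $\Lambda_0>0$. The last term is a power series in $q=e^{2\pi iU_1}$ and $e^{2\pi iU_2}$, convergent near the origin:
$$\mathcal F_{\rm inst}=-\frac{i\,n_1}{(2\pi)^3}\,q+O\big(q^2,e^{2\pi iU_2}\big),\qquad n_1\in\mathbb Z\setminus\{0\}.\tag{2.4}$$

With $X^a=(U_1,U_2,z)$, special geometry gives $e^{-\mathcal K_{cs}}=-4\,\mathrm{Im}\,\mathcal F+4\,\mathrm{Im}X^a\,\mathrm{Re}\,\mathcal F_a$. Put
$$\tilde U=U_1+\gamma U_2,\qquad\sigma=\mathrm{Im}\,\tilde U,\qquad t=\mathrm{Im}\,U_2,\qquad t_1=\sigma-\gamma t,\qquad P=\kappa\sigma t^2.$$
Up to higher instantons,
$$e^{-\mathcal K_{cs}}=8(P-\xi)+\frac{n_1(1+2\pi t_1)}{2\pi^3}\,\mathrm{Re}\,q-\frac{|z|^2}\pi\left(\log\frac{\Lambda_0^3}{|z|}+1\right)-\frac{\mathrm{Re}\,z^2}{2\pi}.\tag{2.5}$$

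The theory is defined by
$$\mathcal K=-2\log(\mathcal V+\xi s^{3/2})-\log2s+\mathcal K_{cs}+\mathcal K_w,\qquad \mathcal K_w=c_w\,\frac{M^2}{s}\,\frac{(e^{\mathcal K_{cs}}|z|^2)^{1/3}}{\mathcal V^{2/3}},\tag{2.6}$$
$$W=W_{\rm flux}+Ae^{-aT_s},\qquad W_{\rm flux}=m^1\mathcal F_1+m^2\mathcal F_2-\tau(k_1U_1+k_2U_2)-Q+W_{cf},\tag{2.7}$$
$$W_{cf}=-\frac M{2\pi i}\,z\left(\log\frac{\Lambda_0^3}z+1\right)+(j-K\tau)z,\tag{2.8}$$
with $4\pi V=e^{\mathcal K}(|DW|^2-3|W|^2)$, $a>0$ and constant $A\neq0$.

The term $\mathcal K_w$ is the warping correction of [22] used in [10]. Its off-shell form has been questioned [23]. We allow any $c_w\geq0$, and $c_w$ will drop out of the solution at leading order.

The integers $(m^1,m^2,M,Q,j)$ are RR fluxes and $(k_1,k_2,K)$ are NSNS fluxes. Their tadpole is $N_{\rm flux}=m^1k_1+m^2k_2+MK$.

### 2.3 The anti-D3-brane uplift

Suppose first that $g_s$ and the bulk superpotential $W_0>0$ are frozen, as in [10,11]. The LVS potential [2] is $4\pi V_{\rm LVS}=V_1+V_2+V_3$, where
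$$V_1=\tfrac32B|y|^2,\qquad V_2=3B\,\mathrm{Re}\,y,\qquad V_3=\tfrac32B\,(\tau_*/\tau_s)^{3/2},\tag{2.9}$$
$$B=\frac{\mu^2\kappa_s\tau_s^{3/2}}{\mathcal V^3},\qquad y=\frac{4aA\,\mathcal V\,e^{-aT_s}}{3\kappa_s\sqrt{\tau_s}\,W_0},\qquad \tau_*=\left(\frac\xi{\kappa_s}\right)^{2/3}s.$$
The axion of $T_s$ sets $y=-w$ with $w>0$.

The anti-brane adds $1/(h\mathcal V^2)$ to $4\pi V$, and the conifold fluxes add a further non-negative term. At fixed $z$, each has the form $C\mathcal V^{-2}(1+C'\mathcal V^{-2/3})^{-1}$ with $C,C'\geq0$; see (3.1) and (3.2) of [11]. Call their sum $V_{up}$, and let $L=\log\mathcal V$.

The logarithmic $L$-derivative of each term is $\nu-2$, with $0\leq\nu\leq2/3$ and $\partial_L\nu\leq0$. Since $(\nu-2)(\nu+1)\leq-2$,
$$(\partial_L^2+3\partial_L)V_{up}\leq-2V_{up}.\tag{2.10}$$

Consider any local minimum of $\hat V=V_1+V_2+V_3+V_{up}$ with $X=a\tau_s>1$, and let $l=\log\tau_s$. The equation $\partial_l\hat V=0$ gives
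$$w=\frac{4(X-1)}{4X-1},\qquad V_2=-\frac{4X-1}{2(X-1)}\,V_1.\tag{2.11}$$
Put $\Delta=8X^3-6X^2+3X+1$. Using $\partial_L\hat V=0$ and (2.10), we find
$$\hat V_{ll}=\frac{\Delta\,V_1}{4(X-1)},\qquad \hat V_{lL}=-\frac{4X-1}2\,V_1,\qquad \hat V_{LL}\leq\frac{2X+1}{X-1}\,V_1-2V_{up}.$$
A minimum has $\hat V_{ll}\hat V_{LL}\geq\hat V_{lL}^2$, and therefore
$$V_{up}\leq36B\,\frac{X(X-1)}{(4X-1)^2}\,\frac{12X^2-11X+5}{\Delta}\leq\frac{27B}{8X}.$$
The last step uses $16X(X-1)\leq(4X-1)^2$ and $3\Delta-2X(12X^2-11X+5)=4X^2-X+3>0$. As $V_{up}\geq1/(h\mathcal V^2)$, we obtain
$$N_{\rm flux}\geq\mu^2\geq\frac{8a}{27\kappa_s\,h}\,\frac{\mathcal V}{\sqrt{\tau_s}}.\tag{2.12}$$

This holds for all $A$, $W_0$, $M$ and $K$. It is a weakly warped counterpart of the constraint in [8], and it quantifies the large bulk tadpole observed in [11]. For $h\leq2$, both $N_{\rm flux}/\mathcal V^{2/3}$ and $(m_{3/2}/m_{KK})^2$ grow at least as fast as $\sqrt{\tau_b/\tau_s}$. A larger LVS hierarchy thus makes control worse. From now on there is no anti-brane.

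## 3 Deformation and Bulk Moduli Stabilisation

### 3.1 The bulk vacuum

We choose the fluxes
$$m^1=\frac{p_3(2p_2-\gamma p_1)}{2\kappa},\quad m^2=\frac{p_1p_3}{2\kappa},\quad k_1=p_1p_4,\quad k_2=(p_2+\gamma p_1)p_4,\tag{3.1}$$
with $p_i,Q>0$, so that $N_{\rm flux}=3p_1p_2p_3p_4/(2\kappa)+MK$. Without the conifold and instanton terms,
$$W_b=-(p_1\tilde U+p_2U_2)(p_3U_2+p_4\tau)-Q,\qquad \mathcal K_0=-\log\big[16s(P-\xi)\big].\tag{3.2}$$
Both functions are invariant under real shifts along
$$v=(\delta\tau,\delta\tilde U,\delta U_2)=(p_3/p_4,\;b,\;-1),\qquad b=p_2/p_1.\tag{3.3}$$
We write $v^\tau=p_3/p_4$ and $v^1=b+\gamma$ for the shifts of $\tau$ and $U_1$.

Solutions of $DW_b=0$ with $W_b\neq0$ are the critical points of $\mu_0=e^{\mathcal K_0/2}|W_b|$. Let $\Pi=(p_1\sigma+p_2t)(p_3t+p_4s)$. Let $\beta_1,\beta_2$ be the ratios of real to imaginary part of the two factors in (3.2). Then
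$$|W_b|^2=(\Pi-Q)^2+\Pi^2\left(\beta_1^2+\beta_2^2+\frac{2Q}\Pi\beta_1\beta_2+\beta_1^2\beta_2^2\right).\tag{3.4}$$
We set $\beta_1=\beta_2=0$, which defines a line parallel to $v$.

With $W_0=\Pi-Q$ and $\varepsilon=\xi/P$, the equations for $s$, $\sigma$ and $t$ read
$$p_4s\,(p_1\sigma+p_2t)=\frac{W_0}2,\qquad p_1\sigma\,(p_3t+p_4s)=\frac{W_0}{2(1-\varepsilon)},$$
$$p_2t\,(p_3t+p_4s)+p_3t\,(p_1\sigma+p_2t)=\frac{W_0}{1-\varepsilon}.$$
The left-hand sides sum to $2\Pi$, so $Q/\Pi=3\varepsilon/(4-\varepsilon)$. Substituting back gives
$$\sigma=\frac{2bt}{2-\varepsilon},\qquad s=\frac{p_3}{p_4}\,\frac{2(1-\varepsilon)}{2+\varepsilon}\,t,\qquad t=\frac{3\xi p_1p_3}{\kappa Q}\,\frac{4-\varepsilon}{4+2\varepsilon},\tag{3.5}$$
$$W_0=4p_2p_3t^2\,\frac{(1-\varepsilon)(4-\varepsilon)}{4-\varepsilon^2}.\tag{3.6}$$
The remaining equation is $\varepsilon\kappa\sigma t^2=\xi$. At fixed $b$ and large $p_1p_3/Q$ it has a solution $\varepsilon\simeq\xi/(\kappa bt^3)$, by the implicit function theorem. Note that $p_4$ enters (3.5) and (3.6) only through $s$.

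The direction $v$ is the only flat one. For the axions this follows from (3.4), which also shows that they do not mix with the saxions in the Hessian. For the saxions we use the coordinates $r_1=\log(p_1\sigma/p_2t)$, $r_2=\log(p_4s/p_3t)$ and $\log t$, in which
$$\mu_0=\sqrt{\frac{p_1p_2p_3p_4}\kappa}\,\cosh\frac{r_1}2\,\cosh\frac{r_2}2\;\frac{1-Q/\Pi}{\sqrt{1-\xi/P}}.\tag{3.7}$$
The $(r_1,r_2)$ block of the Hessian of $\log\mu_0$ is $\frac14\mathbb 1+O(\varepsilon)$, and the mixed entries are $O(\varepsilon)$. Since $\Pi\propto t^2$ and $P\propto t^3$, the last diagonal entry is
$$-4Q/\Pi+\tfrac92\varepsilon+O(\varepsilon^2)=\tfrac32\varepsilon+O(\varepsilon^2).$$
The Hessian transverse to $v$ is therefore invertible, with inverse of order $1/\varepsilon$ in these coordinates.

### 3.2 The scalar potential

We now restore $z$ and $q$ to first order. The equation $\partial_zW=0$ gives the solution of [4],
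$$z_0(\tau)=\Lambda_0^3\exp\left[\frac{2\pi i(K\tau-j)}M\right].\tag{3.8}$$
Since $v$ shifts $\mathrm{Re}\,\tau$, the phase of $z_0$ winds along the flat direction.

Write $\mu=\mu_0+\mu_1+\dots$, where $\mu_1$ is of first order in $q$ and $W_{cf}$. The instanton changes $W_{\rm flux}$ by $m^1n_1q/(4\pi^2)$, and changes $\mathcal K_{cs}$ according to (2.5). On the flat line,
$$\mu_1=e^{\mathcal K_0/2}\left[\mathrm{Re}\,W_{cf}+\frac{n_1\tilde m}{4\pi^2}\,\mathrm{Re}\,q\right],\qquad \tilde m=m^1-\frac{W_0\left(t_1+\frac1{2\pi}\right)}{4(P-\xi)}.\tag{3.9}$$
Equations (3.1), (3.5) and (3.6) give $\tilde m=m^2\,[\gamma-1/(\pi t)+O(\varepsilon)]$, which is positive at large $t$.

The bulk F-terms contribute $4\mathcal K_0^{A\bar B}\partial_A\mu\,\partial_{\bar B}\mu/\mathcal V^2$ to $4\pi V$, where $A,B$ run over $\tau,U_1,U_2$. Choose linear real coordinates $x^0,\dots,x^5$, with the flat line as the $x^0$ axis, in which this is $\sum_i(\partial_i\mu)^2/\mathcal V^2$ on the line. Then $\partial_0$ is $2/|v|$ times the derivative along $v$. Here $|v|^2$ is the saxionic Hessian of $\mathcal K_0$ evaluated on $v$. Using $v\cdot\partial\mathcal K_0=0$, which follows from $DW_b=0$,
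$$|v|^2=2\left(\frac{v^\tau}s\right)^2+\frac{\kappa(4bt-2\sigma)}{P-\xi}=\frac4{t^2}\,\big(1+O(\varepsilon)\big).\tag{3.10}$$

Because the transverse Hessian is invertible, small shifts of $x^1,\dots,x^5$ cancel five components of the gradient of $\mu$. The sixth cannot be cancelled, as in [14]. It leaves the energy $f^2/\mathcal V^2$, with
$$f=-\partial_0\mu_1\big|_{z=z_0}=C_z\cos(\arg z_0)+C_q\sin(\arg q),\tag{3.11}$$
$$C_z=\frac{2e^{\mathcal K_0/2}}{|v|}\,Kv^\tau|z_0|,\qquad C_q=\frac{2e^{\mathcal K_0/2}}{|v|}\,\frac{n_1\tilde m\,v^1}{2\pi}\,|q|.\tag{3.12}$$
When $\arg z_0$ advances by $\varphi$, the phase $\arg q$ advances by $\omega\varphi$, where
$$\omega=\frac{Mv^1}{Kv^\tau}.\tag{3.13}$$

If the phases are aligned so that $f=C_z\cos\varphi-|C_q|\cos\omega\varphi$, then $f^2$ has a non-zero local minimum at $\varphi=0$ whenever
$$|C_q|<C_z<\omega^2|C_q|.\tag{3.14}$$
The Kähler metric of $z$ does not appear in this uplift.

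## 4 Volume and Deformation Moduli Stabilisation

### 4.1 The scalar potential

Evaluate $\tau_*$ on the bulk vacuum, so that $a\tau_*=\lambda s$ with $\lambda=a(\xi/\kappa_s)^{2/3}$. The natural volume and uplift scales of (2.9) are
$$\mathcal V_*=\frac{3\kappa_s\sqrt{\tau_*}\,W_0}{4a|A|}\,e^{\lambda s},\qquad E_*=\frac{9\mu_0^2\kappa_s\sqrt{\tau_*}}{4a\mathcal V_*}=3e^{\mathcal K_0}|A|W_0\,e^{-\lambda s}.\tag{4.1}$$
We trade $(\mathcal V,T_s)$ for a real variable $u$ and a complex variable $\eta$:
$$a\tau_s=a\tau_*+u,\qquad y=-1+\frac\eta{\sqrt{a\tau_*}},\qquad \mathcal V=|y|\sqrt{\frac{\tau_s}{\tau_*}}\;e^u\,\mathcal V_*.\tag{4.2}$$
Since $V_1+V_2+V_3=\frac32B\,[\,|1+y|^2-1+(\tau_*/\tau_s)^{3/2}]$, at large $\tau_*$ we have
$$\frac{4\pi\mathcal V_*^2}{E_*}\,V_{\rm LVS}=e^{-3u}\left(\tfrac23|\eta|^2-u\right)+O(\tau_*^{-1/2}).\tag{4.3}$$

An uplift $f^2=\rho E_*$ adds $\rho e^{-2u}$. The function $\rho e^{-2u}-ue^{-3u}$ is stationary when $\rho=\frac12(3u-1)e^{-u}$. Its value there is $\frac12(u-1)e^{-3u}$ and its second derivative is $(4-3u)e^{-3u}$. De Sitter minima thus correspond to $1<u<4/3$. We aim for
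$$u_0=\tfrac76,\qquad \rho=\tfrac54\,e^{-7/6}.\tag{4.4}$$

### 4.2 The choice of fluxes

We must match three exponentially small quantities, $C_z$, $C_q$ and $\sqrt{E_*}$, and align two phases, using integers only. The form of (3.5) lets us do this one flux at a time.

**The bulk moduli.** Fix a rational $b$ with $\gamma<b<\min(3\gamma,\gamma+1)$, and set
$$p_1=D\lceil n^{1+3\delta}\rceil,\qquad p_2=bp_1,\qquad p_3=M=\lceil n^{1+\delta}\rceil,\qquad Q=\left\lceil\frac{3\xi p_1p_3}{\kappa n}\right\rceil.\tag{4.5}$$
Here $D$ is a fixed positive integer that clears the denominators in (3.1). By (3.5), $t/n\to1$, $\varepsilon\asymp n^{-3}$ and $t_1/t\to b-\gamma\in(0,1)$. Hence $q$ is the leading instanton.

**The volume.** From (3.12) and (4.1),
$$\frac{C_q^2}{E_*}=\Gamma\,e^{\lambda s-4\pi t_1},\qquad \Gamma=\frac{(n_1\tilde m\,v^1)^2}{3\pi^2|A|W_0|v|^2}.\tag{4.6}$$
Neither $\Gamma$ nor $t_1$ depends on $p_4$, and $\log\Gamma=O(\log n)$. The ratio (4.6) equals $\rho$ when
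$$s=\lambda^{-1}\big[4\pi t_1+\log(\rho/\Gamma)\big]\asymp n.$$
By (3.5) this corresponds to a real value of $p_4$ of order $n^{1+\delta}$. We take the nearest integer. This changes $s$ by $O(s/p_4)=O(n^{-\delta})$, so $C_q^2/E_*\to\rho$.

**The conifold.** Next,
$$\frac{C_z}{|C_q|}=\frac{2\pi v^\tau\Lambda_0^3}{|n_1|\tilde m\,v^1}\;K\,e^{2\pi(t_1-Ks/M)}.\tag{4.7}$$
The logarithm of the first factor is $O(\log n)$, while $t_1\asymp n$. By continuity the ratio equals 2 at a real value $K=(Mt_1/s)(1+o(1))\asymp n^{1+\delta}$. Taking the nearest integer changes the logarithm of (4.7) by $O(s/M+1/K)\to0$. Hence $C_z/|C_q|\to2$. Since $v^\tau t/s\to1$, we also have
$$\omega\to\omega_\infty=\frac{b+\gamma}{b-\gamma}>2.\tag{4.8}$$

**The phase.** Let $\varphi=0$ be a point of the flat line at which $\sin(\arg q)=-\mathrm{sign}\,C_q$. Take $j$ to be the integer nearest to $K\,\mathrm{Re}\,\tau$ at that point. Then $|\arg z_0|\leq\pi/M$ there.

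No step disturbs the earlier ones. Uniformly for bounded $\varphi$, together with its derivatives,
$$f^2/E_*\to\rho\,(2\cos\varphi-\cos\omega_\infty\varphi)^2.\tag{4.9}$$

### 4.3 The de Sitter minimum

Appendix A treats the full supergravity potential with all fields dynamical. It introduces rescaled coordinates $Y\in\mathbb R^5$ for the transverse bulk fields and $Z\in\mathbb C$ for the conifold modulus. It then shows that $4\pi\mathcal V_*^2V/E_*$ converges, in $C^2$ on compact sets, to
$$V_\infty=e^{-2u}\Big[|Y|^2+|Z|^2+\rho\,(2\cos\varphi-\cos\omega_\infty\varphi)^2\Big]+e^{-3u}\left(\tfrac23|\eta|^2-u\right).\tag{4.10}$$
The eleven real variables $(\varphi,Y,Z,u,\eta)$ account for all fields except $\mathrm{Im}\,T_b$.

The function $V_\infty$ has a critical point at $\varphi=Y=Z=\eta=0$, $u=u_0$. The Hessian there is diagonal, and its $Y$, $Z$ and $\eta$ entries are positive. Moreover,
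$$V_\infty=\tfrac1{12}e^{-7/2},\qquad \partial_u^2V_\infty=\tfrac12e^{-7/2},\qquad \partial_\varphi^2V_\infty=2\rho\,e^{-7/3}(\omega_\infty^2-2)$$
are all positive. A non-degenerate minimum with positive value persists under $C^2$-small perturbations. For all large $n$, the full potential therefore has a de Sitter minimum with positive definite Hessian in these eleven fields.

It remains to check (1.1). Equations (4.1) and (4.5) give $\log\mathcal V=\lambda s+O(\log n)$, and
$$N_{\rm flux}\asymp\mu^2\asymp p_1p_2p_3p_4\asymp n^{4+8\delta}.$$
By (3.12), $E_*\asymp C_z^2\asymp K^2s\,e^{\mathcal K_{cs}}|z|^2$. By (4.1), $\mathcal VE_*\asymp\mu^2\sqrt s$. Inserting these in (2.2),
$$\frac{R^6}{l_s^6}\asymp\frac{\mu^2}{K^2s^2}\asymp n^{6\delta},\qquad h-1\asymp\frac{M^2}{s^2}\,\frac{l_s^4}{R^4}\asymp n^{-2\delta}.\tag{4.11}$$
This proves the main result.

#### 4.3.1 Example

The fluxes (4.5) are large so that rounding works for every $A$. If $A$ may be chosen, as in [10,11], much smaller fluxes suffice.

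We use the values of $\kappa_s$, $\chi$ and $a$ from the weakly warped example in [10]. We take $\kappa$, $\gamma$ and $n_1$ from the K3 fibration $\mathbb P_{1,1,2,2,6}[12]$ [24], as representative numbers. The data are listed in Table 1.

| $\kappa_s$ | $\chi$ | $a$ | $A$ | $\Lambda_0$ | $(\kappa,\gamma,n_1)$ | $(m^1,m^2,M,Q,j)$ | $(k_1,k_2,K)$ |
|---|---|---|---|---|---|---|---|
| $\sqrt2/9$ | $-150$ | $\pi/3$ | $1.3$ | $1$ | $(1,\frac23,2)$ | $(8,6,12,1,-3)$ | $(3,5,1)$ |

*Table 1: Parameters and fluxes of the example.*

These fluxes correspond to $(p_1,p_2,p_3,p_4)=(3,3,4,1)$, so that
$$W_b=-(3U_1+5U_2)(4U_2+\tau)-1,\qquad N_{\rm flux}=24+30+12=66.\tag{4.12}$$
The numbers below come from the closed formulae above, at leading order in $|q|,|z|\sim10^{-6}$ and $1/\mathcal V$. They illustrate the mechanism and are not part of the proof.

With $\xi=0.181726$, Section 3 gives
$$\varepsilon=6.50\times10^{-4},\quad t=6.5389,\quad t_1=2.1818,\quad s=26.130,\quad W_0=2050.7,\quad \mu^2=35.99,$$
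$$\tilde m=3.706,\quad |v|^2=0.09364,\quad |q|=1.113\times10^{-6},\quad |z_0|=1.143\times10^{-6},\quad \omega=5.$$
The point $\mathrm{Re}(\tau,U_1,U_2)=(-3,-\frac54,\frac34)$ lies on the flat line. It has $\arg z_0=0$ and $\arg q=-\pi/2$ exactly. Therefore
$$f=\frac{2e^{\mathcal K_0/2}}{|v|}\,\big(4.572\cos\varphi-2.188\cos5\varphi\big)\times10^{-6},\tag{4.13}$$
and (3.14) is satisfied. Using $a\tau_*=30.149$ in (4.1), we find $f(0)^2/E_*=0.489/|A|$.

For the Kähler moduli we solve (2.9) without expanding in $1/\tau_*$. Let $X=a\tau_*+u$, with $w$ as in (2.11). Stationarity in $\mathcal V$ gives
$$\frac{f^2}{E_*}=\frac X3\,e^{-u}\left[4-w-\frac3w\left(\frac{\tau_*}{\tau_s}\right)^{3/2}\right],\qquad 4\pi V=\frac34B\left[w^2-\left(\frac{\tau_*}{\tau_s}\right)^{3/2}\right].\tag{4.14}$$
A solution is a minimum where the right-hand side of the first equation increases with $u$. That expression equals $0.369$ at $u=1.004$, where $V=0$, and rises to a maximum of $0.397$. There is thus a de Sitter minimum for $1.24\leq|A|\leq1.32$.

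For $A=1.3$ we obtain $u\approx1.05$, $\tau_s\approx29.8$ and the scales in Table 2.

| $g_s$ | $\mathcal V$ | $V/M_p^4$ | $m_{3/2}/m_{KK}$ | $N_{\rm flux}/\mathcal V^{2/3}$ | $R^2/\alpha'$ | $h$ |
|---|---|---|---|---|---|---|
| $0.038$ | $3.3\times10^{16}$ | $3\times10^{-51}$ | $3.0\times10^{-6}$ | $6\times10^{-10}$ | $5.7$ | $1.006$ |

*Table 2: Physical scales for the data in Table 1.*

At the same $\mathcal V$ and $\tau_s$, the bound (2.12) would require $N_{\rm flux}\gtrsim6\times10^{15}$ for any anti-brane solution with $h\leq2$.

## 5 Conclusions

An anti-brane at a weakly warped tip forces the flux tadpole to be at least of order $\mathcal V/\sqrt{\tau_s}$. When the conifold's own F-term provides the uplift, a tadpole polynomial in $\log\mathcal V$ is enough. The string coupling and $W_0$ are then fixed by integer fluxes, and de Sitter minima exist for every value of $A$.

The new solutions sit exponentially close to (3.8). They therefore satisfy the ten-dimensional flux relation $K\approx\frac{g_sM}{2\pi}\log(\Lambda_0^3/|z|)$, and they do not probe the off-shell conifold potential discussed in [23]. The modulus $z$ can be heavier than the bulk Kaluza-Klein scale, but it affects the vacuum only through its holomorphic vev.

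Corrections to the theory (2.6)–(2.8) lie outside our proof, and we can only estimate them.

- Bulk warping and higher F-terms, which obstruct other LVS uplifts [7–9], are governed by $N_{\rm flux}/\mathcal V^{2/3}$ and $\mu^2/\mathcal V^{2/3}$. Both are exponentially small here.
- The corrections specific to F-term uplifts of the LVS were found in [25] to be suppressed by $\mathcal V^{-1/2}$ or $\mathcal V^{-1/6}$. In the example $\mathcal V^{-1/6}\approx2\times10^{-3}$.
- Corrections proportional to $h-1$ can be enhanced by $1/g_s$ through the cancellation described in [7]. They still tend to zero if $\delta>1/2$.
- Effects of order $e^{-\pi s}$ are smaller than $q$ if $\lambda<2\pi$. The example has $\lambda\approx1.15$.
- Logarithmic redefinitions of $\tau_s$ [7] concern the LVS with or without an uplift. We have not included them.

The main open issue is a global embedding. We have not exhibited an orientifold with both the periods (2.3) and a Swiss cheese Kähler sector. A compact model will generally have more complex structure and brane moduli, a moduli-dependent $A$, and further regular terms in the conifold periods [26]. It will also have a finite tadpole, so the limit $n\to\infty$ is a statement about the effective theory. The example shows that the mechanism already operates at a tadpole of 66, which makes the known catalogues of conifold limits at large complex structure [26] a natural place to look.

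## A The limit of the full potential

We use the fluxes of Section 4.2, and let $q_0=e^{-2\pi t_1}$ be the value of $|q|$ on the flat line. The symbol $\tilde O(q_0^k)$ denotes a quantity bounded by $q_0^k$ times a fixed power of $n$.

The ratios $|z_0|/q_0$, $\sqrt{E_*}/q_0$ and $\mathcal V_*q_0^2$ are $\tilde O(1)$, and so are their inverses. Since $t_1/t\to b-\gamma<1$, the higher instantons are $\tilde O(q_0^{1+c})$ for some fixed $0<c<1$.

Write $z=z_0(\tau)e^\psi$. We work in the region where $\varphi,u,\eta$ are bounded and $x^1,\dots,x^5,\psi$ are $\tilde O(q_0)$. In this region $\mathcal K_w$, $\xi s^{3/2}/\mathcal V$ and $Ae^{-aT_s}$ are all $\tilde O(q_0^2)$.

**Splitting the potential.** Let $i,j$ label $T_b,T_s$, and let $\alpha,\beta$ label $\tau,U_1,U_2,z$. Denote by $\hat{\mathcal K}^{i\bar\jmath}$ the inverse of the block $\mathcal K_{i\bar\jmath}$. Block inversion of the metric gives the exact identity
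$$4\pi V=e^{\mathcal K}\left[\hat{\mathcal K}^{i\bar\jmath}D_iW\,\overline{D_jW}-3|W|^2\right]+e^{\mathcal K}\,G^{\alpha\bar\beta}F_\alpha\overline{F_\beta},\tag{A.1}$$
$$F_\alpha=D_\alpha W-\mathcal K_{\alpha\bar\jmath}\hat{\mathcal K}^{i\bar\jmath}D_iW,\qquad G_{\alpha\bar\beta}=\mathcal K_{\alpha\bar\beta}-\mathcal K_{\alpha\bar\jmath}\hat{\mathcal K}^{i\bar\jmath}\mathcal K_{i\bar\beta}.$$

**The first term.** The Kähler moduli enter $\mathcal K$ only through $k(\mathcal V)=-2\log(\mathcal V+\xi s^{3/2})+\mathcal K_w$. As $\mathcal V$ is homogeneous of degree $3/2$,
$$\hat{\mathcal K}^{i\bar\jmath}\mathcal K_{\bar\jmath}=\frac{4k'\tau_i}{k'+3\mathcal Vk''},\qquad \hat{\mathcal K}^{i\bar\jmath}\mathcal K_i\mathcal K_{\bar\jmath}=\frac{3\mathcal Vk'^2}{k'+3\mathcal Vk''}.$$
Put $\theta=\xi s^{3/2}/\mathcal V$. Up to $O(\theta^2)$,
$$\mathcal Vk'=-2\left(1-\theta+\tfrac13\mathcal K_w\right),\qquad \mathcal V(k'+3\mathcal Vk'')=4\left(1-\tfrac52\theta+\tfrac23\mathcal K_w\right).$$
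The warping term cancels at first order, leaving
$$\hat{\mathcal K}^{i\bar\jmath}\mathcal K_i\mathcal K_{\bar\jmath}=3+\tfrac32\theta+\tilde O(q_0^4).$$
Likewise $\hat{\mathcal K}^{s\bar\jmath}\mathcal K_{\bar\jmath}=-2\tau_s$ and $\hat{\mathcal K}^{s\bar s}=8\mathcal V\sqrt{\tau_s}/(3\kappa_s)$, with relative errors $\tilde O(q_0^2)$.

These expressions produce the three terms (2.9), each of size $\tilde O(q_0^6)$. Replacing $s$, $W$ and $e^{\mathcal K_{cs}}$ by their values in the bulk vacuum makes a relative error $\tilde O(q_0)$ in each. The first term of (A.1) is therefore $4\pi V_{\rm LVS}+\tilde O(q_0^7)$.

**The second term.** We have $\mathcal K_{\alpha\bar\jmath}=(\partial_\alpha k'/k')\,\mathcal K_{\bar\jmath}$. The factor $\partial_\alpha k'/k'$ is $\tilde O(q_0^2)$ for a bulk index and $\tilde O(q_0)$ for $z$. Together with (2.5), this gives
$$G=\mathrm{diag}\big(\mathcal K_{0,A\bar B},\;g_z\big)+\tilde O(q_0),\qquad g_z=\frac{e^{\mathcal K_{cs}}}\pi\log\frac{\Lambda_0^3}{|z|}+\frac{\mathcal K_w}{9|z|^2}.$$
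Both blocks are positive, and they and their inverses are $\tilde O(1)$. The F-terms are
$$e^{\mathcal K_0/2}F_A=2\partial_A(\mu_0+\mu_1)+\tilde O(q_0^{1+c}),\qquad F_z=\frac{M\psi}{2\pi i}+J,\qquad J=\tilde O(q_0).$$
Setting $\psi=0$ in $J$ changes it by $\tilde O(q_0^2)$.

Let $H$ be the Hessian of $\mu_0$ in $x_\perp=(x^1,\dots,x^5)$ on the flat line. Section 3.1 shows that $H^{-1}=\tilde O(1)$. Also $\partial_0\mu_0$ vanishes identically, and $\nabla_\perp\mu_0=Hx_\perp+\tilde O(q_0^2)$. Define $Y$ and $Z$ by
$$\sqrt{E_*}\,Y=Hx_\perp+\nabla_\perp\mu_1\big|_{x_\perp=0,\,z=z_0},\qquad \sqrt{E_*}\,Z=\left(\frac{e^{\mathcal K_0}}{g_z}\right)^{1/2}_{\psi=0}\left(\frac{M\psi}{2\pi i}+J\big|_{\psi=0}\right).\tag{A.2}$$
The first relation is affine and invertible in $x_\perp$, and the second is then affine and invertible in $\psi$. So $(\varphi,Y,Z,u,\eta)$ are good coordinates. Bounded $Y$ and $Z$ correspond to $x_\perp,\psi=\tilde O(q_0)$, as assumed.

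Collecting both terms,
$$4\pi V=4\pi V_{\rm LVS}+\frac{E_*\big(|Y|^2+|Z|^2\big)+f(\varphi)^2}{\mathcal V^2}+\tilde O(q_0^{6+c}).\tag{A.3}$$

**Derivatives.** Each remainder above comes from a convergent expansion in the small quantities, with coefficients whose derivatives are bounded by powers of $n$. Derivatives of $\log z$, $\log q$, $U_2$, $\tau$, $T_s$ and $\log\mathcal V$ with respect to the rescaled coordinates are $\tilde O(1)$. Those of $x_\perp$ and $\psi$ are $\tilde O(q_0)$. The bound on the remainder in (A.3) therefore also holds for its first and second derivatives.

Finally, $\mathcal V_*^2/E_*=\tilde O(q_0^{-6})$, and $q_0$ decays exponentially in $n$. The rescaled remainder thus tends to zero in $C^2$. Equations (4.3) and (4.9) then give (4.10).

## References

1. S. Kachru, R. Kallosh, A. Linde and S. Trivedi, *De Sitter vacua in string theory*, hep-th/0301240.
2. V. Balasubramanian, P. Berglund, J. Conlon and F. Quevedo, *Systematics of moduli stabilisation in Calabi-Yau flux compactifications*, hep-th/0502058.
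3. I. Klebanov and M. Strassler, *Supergravity and a confining gauge theory*, hep-th/0007191.
4. S. Giddings, S. Kachru and J. Polchinski, *Hierarchies from fluxes in string compactifications*, hep-th/0105097.
5. I. Bena, E. Dudas, M. Graña and S. Lüst, *Uplifting runaways*, arXiv:1809.06861.
6. C. Crinò, F. Quevedo and R. Valandro, *On de Sitter string vacua from anti-D3-branes in the Large Volume Scenario*, arXiv:2010.15903.
7. D. Junghans, *LVS de Sitter vacua are probably in the swampland*, arXiv:2201.03572.
8. X. Gao, A. Hebecker, S. Schreyer and G. Venken, *The LVS parametric tadpole constraint*, arXiv:2202.04087.
9. D. Junghans, *Control problem of de Sitter vacua with T-brane uplift*, arXiv:2609.35985.
10. B. V. Bento, D. Chakraborty, S. Parameswaran and I. Zavala, *A new de Sitter solution with a weakly warped deformed conifold*, arXiv:2105.03370.
11. B. V. Bento, D. Chakraborty, S. Parameswaran and I. Zavala, *De Sitter vacua – when are 'subleading corrections' really subleading?*, arXiv:2306.07332.
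12. A. Saltman and E. Silverstein, *The scaling of the no-scale potential and de Sitter model building*, hep-th/0402135.
13. D. Gallego, M. C. D. Marsh, B. Vercnocke and T. Wrase, *A new class of de Sitter vacua in type IIB large volume compactifications*, arXiv:1707.01095.
14. A. Hebecker and S. Leonhardt, *Winding uplifts and the challenges of weak and strong SUSY breaking in AdS*, arXiv:2012.00010.
15. F. Carta, A. Mininno, N. Righi and A. Westphal, *Gopakumar-Vafa hierarchies in winding inflation and uplifts*, arXiv:2101.07272.
16. A. Hebecker, S. Leonhardt, J. Moritz and A. Westphal, *Thraxions: ultralight throat axions*, arXiv:1812.03999.
17. M. Cicoli, M. Licheri, R. Mahanta and A. Maharana, *Flux vacua with approximate flat directions*, arXiv:2209.02720.
18. T. Coudarchet, F. Marchesano, D. Prieto and M. A. Urkiola, *Analytics of type IIB flux vacua and their mass spectra*, arXiv:2212.02533.
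19. M. Demirtas, M. Kim, L. McAllister and J. Moritz, arXiv:1912.10047 and arXiv:2009.03312; R. Álvarez-García, R. Blumenhagen, M. Brinkmann and L. Schlechter, arXiv:2009.03325.
20. L. McAllister, J. Moritz, R. Nally and A. Schachner, *Candidate de Sitter vacua*, arXiv:2406.13751; F. Compagnin et al., *A landscape from a polytope: one million candidate de Sitter vacua*, arXiv:2612.06295.
21. F. Denef and M. R. Douglas, *Distributions of flux vacua*, hep-th/0404116.
22. M. R. Douglas, J. Shelton and G. Torroba, *Warping and supersymmetry breaking*, arXiv:0704.4001.
23. S. Lüst and L. Randall, *Effective theory of warped compactifications and the implications for KKLT*, arXiv:2206.04708.
24. P. Candelas, X. de la Ossa, A. Font, S. Katz and D. Morrison, *Mirror symmetry for two parameter models I*, hep-th/9308083.
25. A. Hebecker, S. Lüst, A. Schachner and S. Schreyer, *Effective potentials, warping, and implications for F-term uplifting*, arXiv:2512.17995.
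26. A. Schachner, *Conifold cartography and monodromy staircases in the flux landscape*, arXiv:2612.31213.
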